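\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\db}[1]{\llbracket #1 \rrbracket}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\ld}{\backslash}

\begin{document}

\begin{frontmatter}
\title{Lifting admissible rules to first-order logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use prop-categories (poset-valued hyperdoctrines) to lift properties of a
propositional logic $L$ to its least first-order extension $\Q L$. Suppose that
the signature is relational and that $L$ has a deduction theorem, as do all
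intermediate logics, all transitive modal logics, and all axiomatic extensions
of the relevance logic $\mathbf{R}^t$ and of linear logic with exponentials. We
prove that every first-order solution of finitely many propositional conditions
is a substitution instance of a propositional solution. Consequently, $L$ and
$\Q L$ admit the same multiple-conclusion propositional rules. Moreover, if $L$
has the disjunction property, then $\Q L$ has the disjunction and existence
properties, and for an intermediate logic these three properties are
equivalent. We assume no Kripke completeness, canonicity or cut elimination,
and we allow equality and additional quantifiers. Finally, we show that the
disjunction property can fail to lift if the deduction theorem is dropped, if
one unary function symbol is added, or if the Barcan formula is imposed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

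Propositional logics can be studied a whole class at a time, because a question
about a logic becomes a question about its variety of algebras. Their
first-order extensions are much less well understood. The least first-order
extension $\Q L$ of a logic $L$ is often Kripke incomplete even when $L$ is
complete \cite{Ghilardi1991}, and in general no cut-free calculus for it is
available. Bloomfield and Maruyama \cite{BM} propose that the prop-categories of
Lawvere and Pitts \cite{Lawvere1969,Pitts2000} should take over the role of
algebras. They close by proposing two tasks: (1) to lift properties of
propositional logics to first-order extensions by means of this semantics, and
(2) to determine what such liftings require of the quantifiers.

Their model for (1) is the work of Shirasu \cite{Shirasu1995}, who glued
hyperdoctrines to prove the disjunction and existence properties of several
substructural predicate logics. These properties have a long history in
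intermediate predicate logic as well \cite{Komori1983,Ono1987}, where neither
implies the other \cite{Nakamura1983,Suzuki2022}. The disjunction property says
that the rule $p\vee q\,/\,p,q$ is admissible, so one may ask more generally
which admissible rules survive the introduction of quantifiers. The best known
result of this kind is Visser's theorem that Heyting arithmetic and
intuitionistic propositional logic admit the same propositional rules
\cite{Visser1999}. The positive results in this literature use particular
features of the logic at hand, typically that its axioms survive the addition
of a root to a model. To our knowledge, it was not known whether $\Q L$ has the
disjunction property for every intermediate logic $L$ that has it.

Towards (1), we prove a lifting theorem (Theorem~\ref{thm:lifting}) for every
logic $L$ with a deduction theorem and every relational signature. It says that
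if $\gamma$ is a propositional formula and $\Q L$ proves
$\gamma(\phi_1,\dots,\phi_n)$, then there are propositional formulas $\tau_i$
and first-order formulas $\bar\chi$ such that
\[
L\vdash\gamma(\tau_1,\dots,\tau_n)
\qquad\text{and}\qquad
\phi_i\dashv\vdash\tau_i(\bar\chi)\ \text{ in }\Q L .
\]
Thus every admissible rule of $L$ is admissible in $\Q L$
(Theorem~\ref{thm:rules}). The same argument shows that the disjunction property
of $L$ gives the existence property of $\Q L$ (Theorem~\ref{thm:EP}), and for
intermediate logics the converse holds too (Theorem~\ref{thm:intermediate}). For
canonical varieties, the disjunction and existence properties lift without a
deduction theorem and over every signature (Theorem~\ref{thm:canonical}).

The proof has two parts. First, a prop-category can be glued along any
surjection of algebras that has both adjoints. It follows that every such
surjection onto a Lindenbaum algebra of $\Q L$ splits
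(Theorem~\ref{thm:split}). This is a form of Artin gluing, as are Shirasu's
construction and the Freyd cover \cite{LambekScott}. Covers of algebras are also
the standard tool for the propositional disjunction property
\cite{Maksimova1986,HorcikTerui}. Second, the deduction theorem provides such a
surjection from a subalgebra of a reduced power of a \emph{free} algebra
(Lemma~\ref{lem:cover}). Because the cover is built from free algebras, we never
have to inspect the axioms of $L$. The resulting substitutions resemble those
used by Prucnal \cite{Prucnal1972} and Ghilardi \cite{Ghilardi1999} in
propositional unification.

Towards (2), we construct two polymodal logics which show that the hypotheses
are needed (Theorem~\ref{thm:counter}). The first has the disjunction property
and its least first-order extension does not. The second also has a deduction
theorem, so its disjunction property does lift. However, the property is lost on
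adding the Barcan formula, and even on adding one unary function symbol with no
axioms about it.

\section{Logics and Their First-Order Extensions}

In this section we fix the class of propositional logics, and then define their
least first-order extensions and admissible rules.

A \textbf{residuated lattice} is a lattice with a monoid structure $(\otimes,e)$
and operations $\ld,/$ such that
\[
a\otimes b\le c\iff b\le a\ld c\iff a\le c/b .
\]
Throughout, $\V$ is a nontrivial variety of residuated lattices with arbitrary
additional operations, and $L$ is its logic. That is, a propositional formula
$\gamma$ is a \textbf{theorem} of $L$ if $e\le\gamma$ holds in $\V$. Heyting and
modal algebras are included by taking $\otimes=\wedge$ and $e=\top$. Since
$a\le b$ iff $e\le a\ld b$ and $\V$ is nontrivial, a variable is never a theorem.

The \textbf{filter} of a congruence $\theta$ on $C\in\V$ is the set of all
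$a\in C$ such that $e\le a$ holds in $C/\theta$. The \textbf{filter generated by
$a$} is the filter of the least congruence modulo which $e\le a$.

\begin{defn}
$L$ has a \textbf{deduction theorem} if there is a unary term $!$ such that, for
all $C\in\V$ and $a\in C$, the filter generated by $a$ is $\{b: {!a}\le b\}$.
\end{defn}

This is the algebraic form of the statement that $\Phi,\alpha\vdash\beta$ iff
$\Phi\vdash{!\alpha}\ld\beta$, where $\vdash$ is global consequence. See
\cite{GJKO} for background.

\begin{exmp}
Every intermediate logic has a deduction theorem, with $!p=p$. For normal
extensions of $\mathbf{K4}$ take $!p=p\wedge\Box p$. If a normal polymodal logic
has an $\mathbf{S4}$ box $[m]$ which implies all its other boxes, take
$!p=[m]p$. For extensions of $\mathbf{FL_e}$ in which
$(p\wedge e)^{n+1}=(p\wedge e)^n$, take $!p=(p\wedge e)^n$. These include all
axiomatic extensions of $\mathbf{FL_{ec}}$ and $\mathbf{R}^t$. For linear logic
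and its axiomatic extensions, take the exponential $!$.
\end{exmp}

We use the many-sorted syntax of \cite{BM}, in which terms and formulas over a
signature $Sg$ are written in a \textbf{context} $\Gamma$, a finite list of
sorted variables. We call $Sg$ \textbf{relational} if it has no function
symbols. Constants can be treated as variables of the context. The quantifiers
are $\forall$, $\exists$ and any number of further symbols $\Omega$, some of
which may be declared monotone. Equality may be present or absent. Our results
hold for each of these choices.

\begin{defn}
The \textbf{least first-order extension} $\Q L$ derives sequents
$\phi\vdash\psi\ [\Gamma]$. Its axioms are the substitution instances of the
inequalities valid in $\V$. Its rules are:
\begin{enumerate}
\item cut, weakening of contexts, and substitution of terms for variables;
\item from $\chi\vdash\phi$ and $\chi\vdash\psi$ infer $\chi\vdash\phi\wedge\psi$;
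\item replacement of interderivable formulas under connectives and quantifiers,
and monotonicity for the quantifiers declared monotone;
\item the two-way rules
\begin{align*}
\phi\vdash\psi\ [\Gamma,x] &\iff \phi\vdash\forall x\,\psi\ [\Gamma],\\
\psi\vdash\phi\ [\Gamma,x] &\iff \exists x\,\psi\vdash\phi\ [\Gamma],\\
\phi\vdash\psi[x/x']\ [\Gamma,x] &\iff \phi\otimes(x=x')\vdash\psi\ [\Gamma,x,x'],
\end{align*}
whenever both sides are well formed.
\end{enumerate}
We write $\vdash\phi\ [\Gamma]$ for $e\vdash\phi\ [\Gamma]$.
\end{defn}

Apart from the optional monotonicity rules, this is the logic $\mathcal{L}^m$ of
\cite{BM} together with the adjoint rules and the laws of $\V$. Residuation
makes side formulas unnecessary. For one sort and nonempty $\Gamma$, we obtain
the usual least predicate extension of an intermediate logic, and the usual
quantified modal logic without the Barcan formula.

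\begin{defn}
A \textbf{rule} is a pair $\gamma_1,\dots,\gamma_m\,/\,\delta_1,\dots,\delta_k$
of finite lists of propositional formulas. It is \textbf{admissible in $L$} if
every propositional substitution that makes all $\gamma_j$ theorems makes some
$\delta_j$ a theorem. It is \textbf{admissible in $\Q L$} if the same holds, in
each context $\Gamma$, for substitutions of first-order formulas in context
$\Gamma$.
\end{defn}

\section{Prop-Categorical Semantics}

We now recall the part of the semantics that we need.

\begin{defn}\label{def:propcat}
A \textbf{$\V$-prop-category} $(\C,P)$ is a category $\C$ with finite products
and a contravariant functor $P\colon\C\to\V$, with the following structure.
\begin{enumerate}
\item For each projection $c\times d\to c$, the induced map
$P(c)\to P(c\times d)$ has a left adjoint $\exists_{c,d}$ and a right adjoint
$\forall_{c,d}$, both natural in $c$.
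\item Each further quantifier is interpreted by maps
$\Omega_{c,d}\colon P(c\times d)\to P(c)$, natural in $c$, and monotone if
$\Omega$ is declared monotone.
\item If equality is present, there are elements $Eq_d\in P(d\times d)$ such
that, for $a\in P(c\times d)$ and $a'\in P(c\times d\times d)$,
\[
a\le P(id_c\times\Delta_d)(a')\iff a\otimes Eq_d\le a' .
\]
Here $\Delta_d$ is the diagonal. On the right, $a$ and $Eq_d$ are reindexed along
the projections to the first two and the last two factors, respectively.
\end{enumerate}
\end{defn}

Taking $a=e$ in Condition 3, first with $a'=e$ and then with $a'=Eq_d$, gives
\begin{equation}\label{eq:refl}
P(\Delta_d)(Eq_d)=e .
\end{equation}
A \textbf{structure} $S$ in $(\C,P)$ interprets sorts as objects, function
symbols as morphisms and relation symbols as elements of the fibers. It assigns
to each formula in context $\Gamma$ an element $S\db{\phi}\in P(S\db{\Gamma})$ by
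the usual recursion.\footnote{Conditions 5 and 6 on prop-categories in \cite{BM}
are not needed for this interpretation, and we do not impose them.} We use two
standard facts, for which see \cite{Pitts2000} and \cite[Section 4]{BM}.

First, structures are \textbf{sound} for $\Q L$. Indeed, naturality implies that
substitution of terms is interpreted by reindexing, and each remaining rule
restates part of Definition~\ref{def:propcat}.

Second, there is a \textbf{classifying $\V$-prop-category}
$(\C_{Sg},P_{Sg})$. Its objects are contexts, its morphisms are lists of terms,
and $P_{Sg}(\Gamma)$ is the algebra of formulas in context $\Gamma$ modulo
interderivability in $\Q L$. Its \textbf{generic structure} $G$ interprets each
formula as its own class. We use the same notation for a formula and its class.
If $Sg$ is relational, then every hom-set of $\C_{Sg}$ is finite.

\begin{exmp}\label{ex:models}
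If $A\in\V$ is complete, then $X\mapsto A^X$ is a $\V$-prop-category over
$\Set$. The quantifiers $\exists$ and $\forall$ are joins and meets, equality is
$e$ on the diagonal and $\bot$ off it, and we may interpret every $\Omega$ as
$\forall$. If $A$ is only bounded, the same works over finite sets.

Any $A\in\V$ is also a $\V$-prop-category over the terminal category, with all
quantifiers the identity and $Eq=e$. Hence $\Q L$ is conservative over $L$, when
propositional variables are read as nullary relation symbols.
\end{exmp}

\section{Gluing Along an Open Surjection}

In this section we glue a prop-category to an algebra and deduce a splitting
property of the algebras $P_{Sg}(\Gamma)$. No deduction theorem is assumed.

\begin{defn}
A surjective homomorphism $\pi\colon C\to A$ in $\V$ is \textbf{open} if, as a
monotone map, it has a left adjoint $\pi_!$ and a right adjoint $\pi_*$.
\end{defn}

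In this case $\pi\pi_!=\pi\pi_*=id_A$, and $\pi$ preserves all existing meets and
joins.

\begin{lem}\label{lem:open}
Let $\pi\colon C\to A$ be a surjective homomorphism in $\V$. If the filter of
$\ker\pi$ has a least element $u$, then $\pi$ is open.
\end{lem}

\begin{proof}
For $x,y\in C$,
\[
\pi x\le\pi y\iff u\le x\ld y\iff x\otimes u\le y\iff x\le y/u .
\]
So $\pi_!(\pi x)=x\otimes u$ and $\pi_*(\pi y)=y/u$ define the adjoints.
\end{proof}

Let $(\C,P)$ be a $\V$-prop-category and $o$ an object of $\C$. Let
$\pi\colon C\to A$ be an open surjection, where $A$ contains $P(o)$ as a
subalgebra. Define
\[
P^\pi(c)=\bigl\{(a,b)\in P(c)\times C^{\C(o,c)} :
\pi(b(k))=P(k)(a)\text{ for all }k\colon o\to c\bigr\}.
\]
For $f\colon c'\to c$, let $P^\pi(f)(a,b)=(P(f)(a),\ k\mapsto b(f\circ k))$.

\begin{prop}\label{prop:glue}
Suppose that every set $\C(o,d)$ is finite, or that $C$ is a complete lattice.
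Then $(\C,P^\pi)$ is a $\V$-prop-category, and the first projection
$P^\pi\Rightarrow P$ preserves connectives, quantifiers and equality.
\end{prop}

\begin{proof}
Since $\pi$ and each $P(k)$ are homomorphisms, $P^\pi(c)$ is a subalgebra of
$P(c)\times C^{\C(o,c)}$. Thus $P^\pi$ is a contravariant functor into $\V$.

For $(a,b)\in P^\pi(c\times d)$ define
\begin{align*}
\forall(a,b)&=\Bigl(\forall a,\ k\mapsto \pi_*\bigl(P(k)(\forall a)\bigr)
   \wedge\bigwedge_{l\colon o\to d}b\ang{k,l}\Bigr),\\
\exists(a,b)&=\Bigl(\exists a,\ k\mapsto \pi_!\bigl(P(k)(\exists a)\bigr)
   \vee\bigvee_{l\colon o\to d}b\ang{k,l}\Bigr),\\
\Omega(a,b)&=\Bigl(\Omega a,\ k\mapsto \pi_!\bigl(P(k)(\Omega a)\bigr)\Bigr).
\end{align*}
The meets and joins exist by hypothesis. If there is no $l$, only the first term
is kept. The adjunctions in $P$ give
\[
P(k)(\forall a)\le P\ang{k,l}(a)\le P(k)(\exists a),
\]
and the middle term is $\pi(b\ang{k,l})$. Applying $\pi$ to the second
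components therefore shows that all three pairs lie in $P^\pi(c)$. Naturality in
$c$ follows from the formulas and naturality in $P$. If $\Omega$ is monotone in
$P$, then it is monotone in $P^\pi$.

Let $(a',b')\in P^\pi(c)$. The inequality $(a',b')\le\forall(a,b)$ says that
\[
a'\le\forall a,\qquad b'(k)\le b\ang{k,l},\qquad
b'(k)\le\pi_*\bigl(P(k)(\forall a)\bigr)
\]
for all $k,l$. The third condition is equivalent to
$P(k)(a')\le P(k)(\forall a)$, so it follows from the first. The first two say
that the reindexing of $(a',b')$ to $c\times d$ lies below $(a,b)$. Hence
$\forall$ is the required right adjoint. The argument for $\exists$ is dual.

For equality, let $Eq_d^\pi=(Eq_d,q)$, where
\[
q\ang{l,l'}=\begin{cases}
e & l=l',\\
\pi_!\bigl(P\ang{l,l'}(Eq_d)\bigr) & l\ne l'.
\end{cases}
\]
By \eqref{eq:refl}, this lies in $P^\pi(d\times d)$. For
$(a,b)\in P^\pi(c\times d)$ and $(a',b')\in P^\pi(c\times d\times d)$, the
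inequality $(a,b)\otimes Eq_d^\pi\le(a',b')$ says that
\begin{enumerate}
\item[(i)] $a\otimes Eq_d\le a'$;
\item[(ii)] $b\ang{k,l}\le b'\ang{k,l,l}$ for all $k,l$;
\item[(iii)] $b\ang{k,l}\otimes\pi_!(P\ang{l,l'}(Eq_d))\le b'\ang{k,l,l'}$
for all $k$ and $l\neq l'$.
\end{enumerate}
By residuation and $\pi_!\dashv\pi$, the inequality in (iii) is equivalent to
\[
P\ang{l,l'}(Eq_d)\le P\ang{k,l}(a)\,\ld\, P\ang{k,l,l'}(a'),
\]
which follows by reindexing (i) along $\ang{k,l,l'}$. Finally, (i) and (ii)
together say that $(a,b)\le P^\pi(id_c\times\Delta_d)(a',b')$. This proves
Condition 3. The claim about the first projection holds by construction.
\end{proof}

\begin{thrm}[Splitting Theorem]\label{thm:split}
Let $B=P_{Sg}(\Gamma)$, and let $\pi\colon C\to A$ be an open surjection in $\V$
with $B$ a subalgebra of $A$. Suppose that $Sg$ is relational or that $C$ is
complete. Then there is a homomorphism $s\colon B\to C$ such that
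$\pi(s(\phi))=\phi$ for all $\phi\in B$, and
\begin{equation}\label{eq:exists}
s(\exists x\,\psi)=\pi_!(\exists x\,\psi)\vee\bigvee_M s(\psi[M/x]),
\end{equation}
where $M$ ranges over the terms in context $\Gamma$ of the sort of $x$.
\end{thrm}

\begin{proof}
Apply Proposition~\ref{prop:glue} to $P=P_{Sg}$ and $o=\Gamma$. Define a
structure $S$ in $(\C_{Sg},P^\pi)$ which agrees with $G$ on sorts and function
symbols, and interprets each relation symbol $R$ as
\[
\bigl(G\db{R},\ k\mapsto\pi_!(P(k)(G\db{R}))\bigr).
\]
The first projection preserves all the structure, so for each formula $\phi$ in
any context, $S\db{\phi}$ has the form $(\phi,b_\phi)$.

For $\phi$ in context $\Gamma$, put $s(\phi)=b_\phi(id_\Gamma)$. This is well
defined on $B$ by soundness. It is a homomorphism because the connectives are
computed coordinatewise, and $\pi(s(\phi))=P(id_\Gamma)(\phi)=\phi$. The
morphisms from $\Gamma$ to the context $[x]$ are the terms $M$. Since
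substitution is interpreted by reindexing,
$b_\psi\ang{id_\Gamma,M}=s(\psi[M/x])$. Equation~\eqref{eq:exists} now follows
from the definition of $\exists$ in $P^\pi$.
\end{proof}

\section{The Lifting Theorem}

To use Theorem~\ref{thm:split}, we need an open surjection onto $B$ whose domain
behaves like a free algebra. This is where the deduction theorem enters.

For $B\in\V$, let $F$ be the free $\V$-algebra on generators $x_b$ $(b\in B)$,
and let $\rho\colon F\to B$ send $x_b$ to $b$. The elements of $F$ are
represented by propositional formulas, and $e\le\tau$ holds in $F$ iff $\tau$ is
a theorem of $L$.

If $\D$ is a proper filter on a set $I$, we identify $F$ and $B$ with their
diagonal copies in the reduced powers $F^I/\D$ and $B^I/\D$. An equation or
inequality holds in a reduced power iff it holds at \textbf{almost all}
coordinates, that is, on a member of $\D$.

\begin{lem}\label{lem:cover}
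Suppose $L$ has a deduction theorem, and let $B\in\V$. There are a set $I$, a
proper filter $\D$ on $I$, and an algebra $C$ with $F\le C\le F^I/\D$, such that
applying $\rho$ coordinatewise defines an open surjection $\pi\colon C\to B$.
\end{lem}

\begin{proof}
Let $J=\{r\in F: e\le\rho(r)\}$, and let $I$ be the set of finite subsets of $J$.
Let $\D$ be generated by the sets $\{i\in I: i\supseteq i_0\}$ for $i_0\in I$.
Let $\zeta\in F^I/\D$ be the class of the family
\[
\zeta_i=e\wedge\bigwedge_{r\in i}r\qquad(i\in I).
\]
Then $\zeta\le r$ for every $r\in J$, and $\rho(\zeta_i)=e$ for every $i$. Let $C$
be the subalgebra generated by $F$ and $\zeta$. The homomorphism
$F^I/\D\to B^I/\D$ induced by $\rho$ maps $F$ onto $B$ and $\zeta$ to $e$. So it
restricts to a surjection $\pi\colon C\to B$.

Let $\theta$ be the least congruence on $C$ modulo which $e\le\zeta$. We claim
that $\theta$ and $\ker\pi$ have the same filter. One inclusion holds because
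$\theta\subseteq\ker\pi$. For the other, suppose $e\le\pi(c)$. Since
$\zeta\le e$, the congruence $\theta$ identifies $\zeta$ with $e$. Hence $c$ is
$\theta$-equivalent to some $r\in F$. Then $\rho(r)=\pi(c)\ge e$, so $r\in J$ and
$\zeta\le r$. Thus $r$, and with it $c$, lies in the filter of $\theta$.

By the deduction theorem, this filter has the least element $!\zeta$. By
Lemma~\ref{lem:open}, $\pi$ is open.
\end{proof}

\begin{thrm}[Lifting Theorem]\label{thm:lifting}
Suppose $L$ has a deduction theorem and $Sg$ is relational. Let
$\gamma_1,\dots,\gamma_m$ be propositional formulas in $p_1,\dots,p_n$. Let
$\phi_1,\dots,\phi_n$ be formulas in context $\Gamma$ such that
$\vdash\gamma_j(\phi_1,\dots,\phi_n)\ [\Gamma]$ for all $j$. Then there are
propositional formulas $\tau_1(\bar q),\dots,\tau_n(\bar q)$ and formulas
$\bar\chi$ in context $\Gamma$ such that
\begin{enumerate}
\item each $\gamma_j(\tau_1,\dots,\tau_n)$ is a theorem of $L$;
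\item $\phi_k\dashv\vdash\tau_k(\bar\chi)\ [\Gamma]$ in $\Q L$ for each $k$.
\end{enumerate}
\end{thrm}

\begin{proof}
Let $B=P_{Sg}(\Gamma)$. Take $\pi\colon C\to B$ from Lemma~\ref{lem:cover} and
$s\colon B\to C$ from Theorem~\ref{thm:split}. For each $k$, choose a family
$(\tau_k^i)_{i\in I}$ in $F$ representing $s(\phi_k)$. Since $s$ is a
homomorphism and $\pi s=id_B$, we have
\[
e\le\gamma_j(s(\phi_1),\dots,s(\phi_n))\qquad\text{and}\qquad
\pi(s(\phi_k))=\phi_k
\]
for all $j,k$. Each of these finitely many conditions holds at almost all
coordinates. So there is a single $i\in I$ such that
\[
e\le\gamma_j(\tau_1^i,\dots,\tau_n^i)\ \text{ in }F\qquad\text{and}\qquad
\rho(\tau_k^i)=\phi_k
\]
for all $j,k$. Let $\tau_k$ be a formula representing $\tau_k^i$. Let $\bar q$
list the generators $x_b$ occurring in these formulas, and let $\bar\chi$ list
formulas representing the corresponding elements $b\in B$.
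\end{proof}

\begin{thrm}\label{thm:rules}
Suppose $L$ has a deduction theorem and $Sg$ is relational. Then every rule
admissible in $L$ is admissible in $\Q L$. If $Sg$ has infinitely many nullary
relation symbols, then $L$ and $\Q L$ admit exactly the same rules.
\end{thrm}

\begin{proof}
Let $\bar\gamma/\bar\delta$ be admissible in $L$, and suppose that all
$\gamma_j(\bar\phi)$ are provable in context $\Gamma$. Take $\bar\tau$ and
$\bar\chi$ from Theorem~\ref{thm:lifting}. By admissibility, some
$\delta_j(\bar\tau)$ is a theorem of $L$. Its instance
$\delta_j(\bar\tau(\bar\chi))$ is provable in $\Q L$ and is interderivable with
$\delta_j(\bar\phi)$. The converse follows from conservativity
(Example~\ref{ex:models}).
\end{proof}

\begin{rem}
Every universal sentence in the language of $\V$ is equivalent over $\V$ to a
finite conjunction of rules. So $P_{Sg}(\Gamma)$ satisfies the universal theory
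of the free $\V$-algebra on $\omega$ generators. Theorem~\ref{thm:lifting} also
shows that a complete set of unifiers in $L$ remains complete when first-order
solutions are allowed.
\end{rem}

\begin{rem}
For an intermediate logic the splitting has a simple form. With $y$ ranging over
the variables of $\Gamma$ of the sort of $x$,
\begin{align*}
s(\forall x\,\psi)&=(\zeta\to x_{\forall x\psi})\wedge\bigwedge_y s(\psi[y/x]),\\
s(\exists x\,\psi)&=(\zeta\wedge x_{\exists x\psi})\vee\bigvee_y s(\psi[y/x]).
\end{align*}
In Kripke terms, the worlds satisfying $\zeta$ carry the original first-order
model. At all other worlds the domain consists of the variables of $\Gamma$.
\end{rem}

\section{Disjunction and Existence Properties}

We now use Equation~\eqref{eq:exists} to extract witnesses. To treat the usual
and the modal properties together, let $\boxdot$ be a unary term of one of two
kinds. Either $\boxdot p=p$, or else $e$ is the top element throughout $\V$ and
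$\boxdot e=e$. The second case covers the box of a normal modal logic.

\begin{defn}
A logic has the \textbf{$\boxdot$-disjunction property} if it admits the rules
$\boxdot p_1\vee\dots\vee\boxdot p_n\,/\,p_1,\dots,p_n$ for all $n\ge1$. The logic
$\Q L$ has the \textbf{$\boxdot$-existence property} if
$\vdash\exists x\boxdot\psi\ [\Gamma]$ implies $\vdash\psi[M/x]\ [\Gamma]$ for
some term $M$ in context $\Gamma$. We omit $\boxdot$ when $\boxdot p=p$.
\end{defn}

\begin{thrm}\label{thm:EP}
Suppose $L$ has a deduction theorem and the $\boxdot$-disjunction property. Then
over every relational signature, $\Q L$ has the $\boxdot$-disjunction and
$\boxdot$-existence properties.
\end{thrm}

\begin{proof}
The first property follows from Theorem~\ref{thm:rules}. For the second, keep the
notation of the proof of Theorem~\ref{thm:lifting}, and suppose
$\alpha=\exists x\boxdot\psi$ satisfies $e\le\alpha$ in $B$. Choose $\beta\in B$
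with $\alpha\le\boxdot\beta$: take $\beta=\alpha$ for the first kind of
$\boxdot$, and $\beta=e$ for the second. Since
$\pi(\boxdot x_\beta)=\boxdot\beta$, we have $\pi_!(\alpha)\le\boxdot x_\beta$.
By \eqref{eq:exists},
\[
e\le s(\alpha)\le\boxdot x_\beta\vee\bigvee_y\boxdot s(\psi[y/x]),
\]
where $y$ ranges over finitely many variables of $\Gamma$. Passing to a suitable
coordinate gives elements $\tau_y\in F$ such that
\[
e\le\boxdot x_\beta\vee\bigvee_y\boxdot\tau_y\qquad\text{and}\qquad
\rho(\tau_y)=\psi[y/x].
\]
The variable $x_\beta$ is not a theorem of $L$, so some $\tau_y$ is. Applying
$\rho$ gives $e\le\psi[y/x]$.
\end{proof}

\begin{thrm}\label{thm:intermediate}
For an intermediate logic $L$, the following are equivalent.
\begin{enumerate}
\item $L$ has the disjunction property.
\item $\Q L$ has the disjunction property over every relational signature.
\item $\Q L$ has the existence property over every relational signature.
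\end{enumerate}
\end{thrm}

\begin{proof}
By Theorem~\ref{thm:EP}, (1) implies (2) and (3). By conservativity, (2) implies
(1). To derive (1) from (3) we code a disjunction by an existential formula;
compare Suzuki's notion of $Z$-normality \cite{Suzuki2017,Suzuki2022}.

Let $\alpha\vee\beta$ be a theorem of $L$. Take unary relation symbols $U,U'$, and
put
\[
\psi(x)=\bigl(\alpha\wedge(Uy\to Ux)\bigr)\vee\bigl(\beta\wedge(U'z\to U'x)\bigr).
\]
Then $\alpha\vdash\psi(y)$ and $\beta\vdash\psi(z)$, so
$\vdash\exists x\,\psi(x)\ [y,z]$. By (3), $\psi(y)$ or $\psi(z)$ is provable.

Given any valuation in any $A\in\V$, consider the $A$-valued structure on
$\{0,1\}$ in which $U$ and $U'$ are the characteristic functions of $\{0\}$ and
$\{1\}$. At $y=0$ and $z=1$, the formulas $\psi(y)$ and $\psi(z)$ take the values
of $\alpha$ and $\beta$. By soundness, $\alpha$ or $\beta$ is a theorem of $L$.
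\end{proof}

In particular, the propositional fragments of intermediate predicate logics with
both properties are exactly the intermediate logics with the disjunction
property. There are continuum many of these, and they include Medvedev's logic
\cite{CZ}.

Theorem~\ref{thm:split} also applies to arbitrary signatures, provided that the
cover is complete. Suppose the algebras of $\V$ have constants $\bot,\top$, and
each operation is monotone or antitone in each argument. We use the following
facts about the canonical extension $A\le A^\sigma$ \cite{GehrkeHarding}.
\begin{enumerate}
\item[(a)] $A^\sigma$ is complete, and each of its elements is a meet of joins of
elements of $A$.
\item[(b)] If $a\in A$, $X\subseteq A$ and $a\le\bigvee X$ in $A^\sigma$, then $a$
lies below the join of a finite subset of $X$.
\item[(c)] A surjective homomorphism $A\to A'$ extends to a surjective
homomorphism $A^\sigma\to A'^\sigma$ which preserves all meets and joins.
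\end{enumerate}
Such a variety $\V$ is \textbf{canonical} if it is closed under
$A\mapsto A^\sigma$. Examples are the varieties of bounded $\mathbf{FL}$,
$\mathbf{FL_e}$ and $\mathbf{FL_{ew}}$ algebras \cite{GJKO}.

\begin{thrm}\label{thm:canonical}
If $\V$ is canonical and $L$ has the disjunction property, then $\Q L$ has the
disjunction and existence properties over every signature.
\end{thrm}

\begin{proof}
Let $B=P_{Sg}(\Gamma)$. By (c), $\rho\colon F\to B$ extends to an open surjection
$\pi\colon F^\sigma\to B^\sigma$. Theorem~\ref{thm:split} gives
$s\colon B\to F^\sigma$.

Let $X=\{a\in F: e\not\le a\}$. By the disjunction property and (b),
$e\not\le\bigvee X$. If $c\in F^\sigma$ and $e\not\le c$, then by (a) there is
$X'\subseteq F$ with $c\le\bigvee X'$ and $e\not\le\bigvee X'$. Then
$X'\subseteq X$, so $c\le\bigvee X$. It follows that whenever $e$ lies below a
join in $F^\sigma$, it lies below one of the terms.

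If $e\le\phi\vee\psi$ in $B$, then $e\le s(\phi)$ or $e\le s(\psi)$, and we apply
$\pi$. Suppose $e\le\alpha=\exists x\,\psi$. Since $\pi_!(\alpha)\le x_\alpha$, we
have $e\not\le\pi_!(\alpha)$. By \eqref{eq:exists}, $e\le s(\psi[M/x])$ for some
$M$, and again we apply $\pi$.
\end{proof}

\section{Necessity of the Hypotheses}

In this section we show that Theorem~\ref{thm:EP}, and hence also
Theorem~\ref{thm:lifting}, depends on the deduction theorem, on the signature and
on the laws of the quantifiers. We use finite frames in which a chain enumerates
a set $K$. At the start of the chain, first-order reasoning refutes a sentence
$Z$ that forces $K$ to be infinite. Far from the chain, $Z$ is consistent.

A \textbf{block} is a disjoint union $K\cup T\cup N$ of finite sets, where
$K\neq\emptyset$, $T=\{t_1,\dots,t_k\}$ and $N=\{n_0,\dots,n_l\}$, together with a
surjection $f\colon N\to K$. It carries the following structure.
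\begin{itemize}
\item $R_s$ relates every point of the block to every point of $K$.
\item $R_f$ is the graph of $f$, and $R_g=\{(n_i,n_j): i<j\}$.
\item $R_\circ$ is the permutation that sends $n_i$ to $n_{i+1}$ for $i<l$, sends
$n_l$ to $n_0$, and fixes all other points. Its inverse is $R_\bullet$.
\item $R_\Box$ is the least symmetric relation that links each point of $K$ to the
first term of the sequence $t_1,\dots,t_k,n_0,\dots,n_l$, and each term to the
next.
\item A propositional constant $\iota$ holds exactly at $n_0$.
\end{itemize}
A \textbf{block frame} is a finite disjoint union of blocks with two further
relations. The first, $R_r$, is any relation for which the successors of each
point form a union of blocks. The second, $R_m$, is the reflexive transitive
closure of the union of all the preceding relations except $R_\Box$.

We write $[s],\ang{s}$, and so on, for the corresponding modalities. We write
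$\Box,\Diamond$ for those of $R_\Box$, and $\circ,\bullet$ for those of the two
permutations. Let $L_1$ be the logic of all block frames, and let $L_2$ be its
fragment without $\Box$ and $\Diamond$.

\begin{lem}\label{lem:propDP}
$L_1$ and $L_2$ have the $[r]$-disjunction property, and $L_2$ has a deduction
theorem.
\end{lem}

\begin{proof}
Given block frames refuting $\phi_1,\dots,\phi_n$, form their disjoint union and
add a block whose points are $R_r$-related to all the old points. The old frames
are generated subframes of the new one, so $[r]\phi_1\vee\dots\vee[r]\phi_n$ is
refuted in the new block. In $L_2$, the box $[m]$ satisfies $\mathbf{S4}$ and
implies all other boxes.
\end{proof}

Take one sort and one unary relation symbol $U$, and let $Z=Z_1\wedge Z_2$, where
\begin{align*}
Z_1&=\forall x\,\exists y\,\ang{s}(Ux\wedge\neg Uy),\\
Z_2&=\forall x\,\forall y\,\bigl([s](Ux\to Uy)\vee[s](Uy\to Ux)\bigr).
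\end{align*}
All derivations below take place in a nonempty context, which we suppress.

\begin{lem}\label{lem:finite}
$\Q L_2$, and hence $\Q L_1$, proves $\iota\to\neg Z$.
\end{lem}

\begin{proof}
The following formulas are valid in all block frames:
\begin{gather}
\iota\wedge\ang{s}p\to\ang{f}p\vee\ang{g}\ang{f}p,\label{ax:cover}\\
\ang{f}p\to[f]p,\qquad [s]p\to[f]p\wedge[g][f]p,\label{ax:f}\\
\ang{g}p\to\circ(p\vee\ang{g}p),\qquad \ang{g}\top\wedge{\circ p}\to\ang{g}p,
\qquad [s]p\leftrightarrow\circ[s]p .\label{ax:next}
\end{gather}
So is L\"ob's axiom for $[g]$. Moreover, $\circ$ and $\bullet$ are mutually
inverse Boolean automorphisms. Consequently, from
${\bullet}\forall x\,{\circ}\phi\vdash{\bullet}{\circ}\phi\vdash\phi$ we obtain
$\forall x\,{\circ}\phi\vdash{\circ}\forall x\,\phi$ for every $\phi$. Put
\begin{gather*}
H(x)=\ang{f}Ux\wedge\exists z\,\ang{f}\neg Uz,\qquad
H^+(x)=H(x)\vee\ang{g}H(x),\\
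Y=Z_2\wedge\forall x\,H^+(x).
\end{gather*}
Since $\ang{f}(Ux\wedge\neg Uy)\vdash H(x)$, formula \eqref{ax:cover} gives
$\iota\wedge\ang{s}(Ux\wedge\neg Uy)\vdash H^+(x)$. Hence $\iota\wedge Z\vdash Y$,
and it suffices to refute $Y$.

We claim that $Y\vdash\ang{g}H(x)$. Reason in $\Q L_2$ under the assumption $Y$.
By $H^+(x)$ we may assume $H(x)$, so there is $y$ with $\ang{f}Ux$ and
$\ang{f}\neg Uy$. By \eqref{ax:f} this gives $\neg[s](Ux\to Uy)$ and $\neg H(y)$.
Then $Z_2$ gives $[s](Uy\to Ux)$, and $H^+(y)$ gives $\ang{g}H(y)$. By
\eqref{ax:f} again, we have $[g][f](Uy\to Ux)$. Since
$[f](Uy\to Ux)\wedge H(y)\vdash H(x)$, we conclude $\ang{g}H(x)$, as claimed.

By the claim and \eqref{ax:next}, $Y\vdash\forall x\,{\circ}H^+(x)$. As the
context is nonempty, also $Y\vdash\ang{g}\top$. The last formula of
\eqref{ax:next} gives $Z_2\vdash\circ Z_2$. Therefore
\[
Y\vdash\ang{g}\top\wedge{\circ Y}\vdash\ang{g}Y .
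\]
Thus $[g]\neg Y\to\neg Y$ is provable. By necessitation and L\"ob's axiom, so is
$[g]\neg Y$, and hence so is $\neg Y$.
\end{proof}

Let $W$ be defined like a block, but with $K=\omega$, an infinite sequence
$T=\{t_1,t_2,\dots\}$, and $N=\emptyset$. Thus $R_f$ and $R_g$ are empty and
$\iota$ is false everywhere. Let $R_r$ be empty, and define $R_m$ as before.

\begin{lem}\label{lem:limit}
The frame $W$ validates $L_1$.
\end{lem}

\begin{proof}
Fix a valuation on $W$ of finitely many variables, and $k\ge1$. Choose a finite
$K_0\subseteq K$ that realizes every pattern of truth values realized in $K$.
Form a block from $K_0$, the points $t_1,\dots,t_k$, and any $N$ mapping onto
$K_0$. Take $R_r$ empty, keep the valuation on the old points, and extend it
arbitrarily to $N$.

In both frames, a step from a point of $K$ or $T$ along a relation other than
$R_\Box$ either stays put or leads into $K$. By induction on $j$, the following
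pairs of points therefore agree on all formulas of modal depth at most $j$:
\begin{enumerate}
\item a point of $K$ and a point of $K_0$ with the same pattern, if $j\le k$;
\item the two copies of $t_i$, if $i+j\le k$.
\end{enumerate}
Taking $k$ large, any formula refuted in $W$ is refuted in a block frame.
\end{proof}

\begin{thrm}\label{thm:counter}
Although $L_1$ and $L_2$ have the $[r]$-disjunction property, and $L_2$ has a
deduction theorem, each of the following logics lacks the $[r]$-disjunction
property, with or without equality:
\begin{enumerate}
\item $\Q L_1$ over one unary relation symbol;
\item $\Q L_2$ over one unary relation symbol and one unary function symbol;
\item $\Q L_2$ over one unary relation symbol, extended by the Barcan formula
$\ang{s}\exists y\,\phi\to\exists y\,\ang{s}\phi$.
\end{enumerate}
\end{thrm}

\begin{proof}
The propositional claims are Lemma~\ref{lem:propDP}. By Lemma~\ref{lem:limit}
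and Example~\ref{ex:models}, every constant-domain Kripke model on $W$ is sound
for all three logics. Take the domain $\omega$. Let $Ux$ hold exactly at the
points $n\in K$ with $n\ge x$, and interpret a function symbol $h$ as the
successor. Put
\[
Z^h=\forall x\,\ang{s}(Ux\wedge\neg U(hx))\wedge Z_2 .
\]
The sentences $Z$, $\ang{s}Z^h$ and $\ang{s}Z$ hold at every point of this model,
so their negations are unprovable. It suffices to prove $[r]\neg Z$,
$[r]\neg\ang{s}Z^h$ and $[r]\neg\ang{s}Z$ in the three logics, respectively.

(1) Call $\phi$ \emph{rigid} if $\phi\vdash\Box\phi$. Since $R_\Box$ is symmetric,
this is equivalent to $\Diamond\phi\vdash\phi$. The first form shows that rigid
formulas are closed under $\wedge$, $\vee$ and $\exists$, and the second that
they are closed under $\forall$. Every formula $\ang{s}\phi$ or $[s]\phi$ is
rigid, so $Z$ is rigid. Each block is $R_\Box$-connected and contains a point
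satisfying $\iota$. Hence $L_1$ contains
\[
[r](p\to\Box p)\wedge\ang{r}p\to\ang{r}(\iota\wedge p).
\]
Substituting $Z$ for $p$ and using Lemma~\ref{lem:finite} gives
$\vdash[r]\neg Z$.

(2) The logic $L_2$ contains $\ang{s}\ang{s}p\to\ang{s}p$ and
$\ang{s}[s]p\to[s]p$. The first gives
\[
\ang{s}Z^h\vdash\ang{s}(Ux\wedge\neg U(hx))
\vdash\exists y\,\ang{s}(Ux\wedge\neg Uy),
\]
and the second gives $\ang{s}Z_2\vdash Z_2$. Hence $\ang{s}Z^h\vdash Z$. The logic
$L_2$ also contains
\[
\ang{r}\ang{s}p\to\ang{r}(\iota\wedge\ang{s}p).
\]
Substituting $Z^h$ for $p$ and using Lemma~\ref{lem:finite} gives
$\vdash[r]\neg\ang{s}Z^h$.

(3) By the Barcan formula,
\[
\ang{s}Z_1\vdash\ang{s}\exists y\,\ang{s}(Ux\wedge\neg Uy)
\vdash\exists y\,\ang{s}(Ux\wedge\neg Uy).
\]
So $\ang{s}Z\vdash Z$, and we conclude as in (2).
\end{proof}

\section{Conclusion}

For a logic with a deduction theorem, the least first-order extension over a
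relational signature has no solutions to propositional conditions beyond
instances of propositional ones. Every admissibility result for such a logic,
however it was proved, is therefore also a result about its first-order
extension. Prop-categories are well suited to this argument because their fibers
may be arbitrary members of the variety. The cover in Lemma~\ref{lem:cover} need
not be complete, and need not come from a Kripke frame for the logic.

The argument also says something about quantifiers. It applies to adjoint
quantifiers, to equality, and to quantifiers governed only by congruence or
monotonicity. It cannot accommodate the Barcan formula in general, since the
conclusion then fails.

Our counterexamples use several modalities, and we have not settled the
corresponding questions in the basic propositional languages. Does the
disjunction property of an intermediate logic always lift in the presence of
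function symbols, or of the constant domain axiom? Does it lift, over relational
signatures, for every axiomatic extension of the full Lambek calculus? By
Theorems~\ref{thm:EP} and~\ref{thm:canonical}, a counterexample to the last
statement could neither have a deduction theorem nor be canonical.

\end{document}
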